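\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bpsi}{\boldsymbol\psi}
\begin{document}

\title{Stability of bright-dark soliton solutions to the multi-component AB system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu, Yu and Zhu expressed the $N$-bright-dark solitons of the $M$-component AB system by Pfaffians. We determine, for all $M$ and $N$, when these solutions survive a perturbation of the initial data. Suppose that the system is defocusing, the background is subcritical, the dark components share one carrier wave number up to sign, and their amplitude is below an explicit threshold. Then every solution that starts near an $N$-soliton in the energy distance is again given by a Pfaffian, taken over a background of small energy. It stays near the $N$-soliton for all time, up to shifts of positions and phases, with an error linear in the initial one. Collisions and bound states are both covered. For all other backgrounds, apart from two borderline cases, the $N$-solitons are nonlinearly unstable.
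\end{abstract}

{\bf keywords}: AB system; bright-dark soliton; Pfaffian; orbital stability; Darboux transformation

\section{Introduction}

The $M$-component AB system
\begin{align}
&(\partial_T+c_1\partial_X)(\partial_T+c_2\partial_X)A_k=n_1A_k-n_2A_kB_0,\quad k=1,\dots,M,\label{ab1}\\
&(\partial_T+c_2\partial_X)B_0=(\partial_T+c_1\partial_X)\sum_{k=1}^M|A_k|^2\label{ab2}
\end{align}
couples $M$ complex wave packets to a real mean flow. For $M=1$ it is the integrable model of baroclinic waves near marginal stability \cite{Ped,GJM}. We assume $c_1\ne c_2$ and $n_2\neq0$. After a linear change of $X$ we may take $c_1=1$, $c_2=-1$. Put
\[
x=\tfrac12(T-X),\quad t=\tfrac12(T+X),\quad u=\sqrt{2|n_2|}\,A\in\C^M=\R^{2M},\quad B=n_2B_0-n_1 .
\]
With $\epsilon=-\operatorname{sgn}n_2$, the system becomes
\begin{equation}\label{sys}
u_t=P,\qquad P_x=-Bu,\qquad B_x=-\epsilon\,u\cdot P .
\end{equation}
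We study the Cauchy problem in the physical time $T$, with $(u,P,B)$ given at $T=0$.

Bright-dark solitons live on the plane wave
\begin{equation}\label{pw}
u_k=0\ \ (k\le M_1),\qquad u_k=\rho_ke^{i(p_kx+bt/p_k)}\ \ (k>M_1),\qquad B=b,
\end{equation}
where $1\le M_1<M$, $\rho_k>0$ and $p_k\ne0$. Write $\rho^2=\sum\rho_k^2$. Xu, Yu and Zhu \cite{XYZ} found the $N$-soliton solutions on this background in Pfaffian form. For $M=N=2$ they showed that collisions are elastic and described bound states.

Those results concern exact solutions only, as do the dressing formulas for the related vector sine-Gordon equation \cite{MPW} and the recent Pfaffians for the multi-component short pulse equation \cite{HTMOF}. For general data, long-time asymptotics are known for the one-component AB system on the zero background, in the characteristic coordinates and in weighted spaces \cite{ZC,WTL}. Plane waves have been examined by linear analysis \cite{WGCC,WWZQL}. For coupled NLS and mKdV equations, vector multi-solitons are stable on the zero background \cite{LS}. For a defocusing NLS system, dark solitons with vanishing bright part are stable \cite{KMM}. We know of no nonlinear stability theorem for solitons of the AB system on a nonzero background.

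This paper shows that the $N$-solitons of \cite{XYZ} are orbitally stable if
\begin{equation}
\epsilon=1,\qquad b>0,\qquad |p_k|=p\ \text{ for all }k>M_1,\qquad \rho<p. \tag{S}
\end{equation}
In the notation of \cite{XYZ} this reads $\sigma<0$, $(\mu+\lambda)/c_2<0$, $|p_k|=p$ and $2|\sigma|r^2<p^2$. They are nonlinearly unstable if
\begin{equation}
\begin{gathered}
b<0,\quad\text{or}\quad b>0\text{ and one of the following holds:}\\
\epsilon=-1;\qquad\text{the }|p_k|\text{ are not all equal};\qquad |p_k|\equiv p<\rho .
\end{gathered}\tag{U}
\end{equation}
Only two borderline cases remain, namely $b=0$ and (S) with $\rho=p$.

The stability proof removes the solitons by a Darboux transformation, controls the remainder by a conservation law, and puts the solitons back. This strategy goes back to Merle and Vega \cite{MV} and Mizumachi and Pelinovsky \cite{MP}; see \cite{CP,KT} for multi-solitons and \cite{CPS} for a hyperbolic system. Three further ingredients are needed here. We need a coercive energy for the plane wave, and a proof that the defocusing Pfaffian does not vanish. We also need to locate the perturbed soliton parameters, which are not eigenvalues of the Lax operator. The last phenomenon is familiar from the defocusing Manakov system \cite{PAB}.

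Section 2 extends the Pfaffian to arbitrary backgrounds, and Section 3 introduces the energy. Stability is treated in Section 4 and instability in Section 5. Section 6 concludes, and the longer proofs are collected in the Appendix.

\section{Pfaffian solutions to the $M$-component AB system}

In Sections 2--4 we take $\epsilon=1$. The dot product is extended bilinearly to $\C^{2M}$. We write
\[
v=u_x=P-2u_X,\qquad W=(u,v,P,B),\qquad S=(P,B),\qquad F=B^2-P\cdot P .
\]
Note that $F_x=0$.

\subsection{Solutions on an arbitrary background}

System \eqref{sys} is the compatibility condition of the following equations for $y=(\phi,\chi,\psi)\in\C\times\C\times\C^{2M}$:
\begin{equation}\label{lax}
y_x=(\chi,\ z\phi+u\cdot\psi,\ u\chi),\qquad
y_t=\big(-z^{-1}(B\chi+P\cdot\psi),\ -B\phi,\ P\phi\big).
\end{equation}
They preserve the form $\langle y,y'\rangle_z=z\phi\phi'-\chi\chi'+\psi\cdot\psi'$, whose matrix we denote by $\Lambda_z$. A solution is \emph{null} if $\langle y,y\rangle_z=0$. We call $y_X=\frac12(y_t-y_x)=:L(W,z)y$ the \emph{$X$-equation}.

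Let $y_1,\dots,y_{2N}$ be null solutions at distinct nonzero points $z_1,\dots,z_{2N}$, and let $Z=\operatorname{diag}(z_j)$. Let $Y$ be the matrix with columns $y_j$, and $\bphi,\bchi,\bpsi$ its three blocks of rows. Define
\begin{gather*}
\omega_{lj}=\frac{(z_l+z_j)\phi_l\phi_j-2\chi_l\chi_j+2\psi_l\cdot\psi_j}{z_j-z_l},\qquad\omega_{jj}=0,\qquad G=\omega+\bphi^T\bphi,\\
\Theta_l(y)=\frac{2\langle y_l,y\rangle_z}{z-z_l},\qquad D(z)y=y-YG^{-1}\Theta(y).
\end{gather*}
The next theorem is a reduction of the Pfaffian Moutard transformation of Athorne and Nimmo \cite{AN}, and a counterpart of the dressing in \cite{MPW}. We prove it because its explicit inverse is essential below.

\begin{thm}\label{thm1}
Wherever $f=\operatorname{Pf}\omega\neq0$, the functions
\begin{equation}\label{dt}
\tilde u=u-2\bpsi\,\omega^{-1}\bphi^T,\qquad \tilde B=B+2(\ln f)_{xt}
\end{equation}
solve \eqref{sys}, with $\tilde F=F$. The matrix $D(z)$ preserves $\langle\,,\rangle_z$ and maps solutions of \eqref{lax} for $W$ to solutions for $\tilde W$. The columns $y_j^\sharp$ of $Y^\sharp=YG^{-1}$ are null solutions for $\tilde W$ at $z_j$. The transformation built from them has $G^\sharp=G^{-1}$ and returns $(W,Y)$.
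\end{thm}

\begin{proof}
Since $\omega$ is skew, $\bphi\omega^{-1}\bphi^T=0$. Hence $\det G=f^2$, $G^{-1}\bphi^T=\omega^{-1}\bphi^T$ and $\bphi G^{-1}\bphi^T=0$. Comparing entries gives
\begin{equation}\label{gram}
2Y^T\Lambda_zY=(z-Z)G+G^T(z-Z)\qquad\text{for all }z .
\end{equation}
Conversely, \eqref{gram} determines $G$ and implies that the columns are null.

Put $\xi=G^{-1}\Theta(y)$ and $\tilde y=y-Y\xi$. As $2Y^T\Lambda_zy=(z-Z)G\xi$, identity \eqref{gram} gives $\langle\tilde y,\tilde y\rangle_z=\langle y,y\rangle_z$. From \eqref{lax},
\[
\Theta_x=2\bphi^T\chi,\quad\Theta_t=2\bphi_t^T\phi,\quad G_x=2\bphi^T\bchi,\quad G_t=2\bphi_t^T\bphi .
\]
Therefore $\xi_x=2G^{-1}\bphi^T\tilde\chi$ and $\xi_t=2G^{-1}\bphi_t^T\tilde\phi$. It follows that $\tilde\phi_x=\tilde\chi$, $\tilde\psi_x=\tilde u\tilde\chi$, $\tilde\chi_t=-\tilde B\tilde\phi$ and $\tilde\psi_t=\tilde P\tilde\phi$, where
\begin{equation}\label{dtS}
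\tilde P=P-2\bpsi G^{-1}\bphi_t^T,\qquad \tilde B=B+2\bchi G^{-1}\bphi_t^T=B+(\ln\det G)_{xt}.
\end{equation}
The other two equations of \eqref{lax} follow because $\langle\tilde y,\tilde y\rangle_z$ is constant and the value of $\tilde y$ at a point is arbitrary. So $\tilde W$ solves \eqref{sys}. The last entries of $D(0)(0,-B,P)$ are $(-\tilde B,\tilde P)$, which gives $\tilde F=F$.

The residue of $D$ at $z_j$ is $-2y_j^\sharp\langle y_j,\cdot\rangle_{z_j}$. It maps solutions to solutions, so $y_j^\sharp$ is a solution. Multiplying \eqref{gram} by $G^{-T}$ and $G^{-1}$ gives the same identity for $(Y^\sharp,G^{-1})$. It also gives $\Theta^\sharp(\tilde y)=-\xi$, whence $D^\sharp\tilde y=\tilde y+Y\xi=y$.
\end{proof}

Use \eqref{lax} to eliminate the derivatives from $\tilde v=\tilde u_x$ and from \eqref{dtS}. This gives a pointwise rational map $\tilde W=\cD(W,Y)$, which also depends on $Z$ and is defined whenever $\omega$ is invertible, even for columns that are not null. The map is unchanged when a column is rescaled, and it commutes with rotations. Moreover $(\tilde u,\tilde v)$ is an affine function of $(u,v)$ alone, and $\tilde S$ is a linear function of $S$ alone.

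\subsection{$N$-soliton solution}

Assume (S), and put $q=b/p$ and $m=\sqrt{p^2-\rho^2}$. The wave \eqref{pw} rotates in one plane of $\R^{2M}$. Let $J$ be the quarter turn in that plane, extended by zero, and let $R_\theta=e^{\theta J}$ act on $u,v,P,\psi$. The wave is then $R_\vartheta W_*$, where
\[
\vartheta=px+qt,\qquad W_*=(u_*,\,pJu_*,\,qJu_*,\,b),\qquad|u_*|=\rho .
\]
Complex vectors $\beta$ orthogonal to the plane are called \emph{bright} and are identified with $(0,0,\beta)$. The sign $\perp$ denotes the bright part. The circle $\cO=\{R_\theta W_*\}$ is the real zero set of
\[
H(W)=(u\cdot u-\rho^2,\ u^\perp,\ v-pJu;\ \ P-qJu,\ B-b).
\]

On this background, \eqref{lax} is solved by constant bright vectors. It is also solved by the null vector $e^{\eta}R_\vartheta\be(k)$ at $z=z(k)$, where
\begin{gather*}
\be(k)=\big(1,\ k,\ k(k+pJ)^{-1}u_*\big),\qquad z(k)=k^2\Big(1-\frac{\rho^2}{k^2+p^2}\Big),\\
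\eta=kx-\frac bkt=\ell(k)X+\varpi(k)T,\qquad\ell=-\frac12\Big(k+\frac bk\Big),\quad\varpi=\frac12\Big(k-\frac bk\Big).
\end{gather*}
The equation $z(\kappa)=z(k)$ has the roots $\pm k,\pm\hat k$, where $(k^2+p^2)(\hat k^2+p^2)=p^2\rho^2$.

We call $(k_j,\beta_j)_{j\le N}$ \emph{admissible} if
\begin{equation}\label{adm}
\re k_j\ne0,\qquad|k_j^2+p^2|<p\rho,\qquad\text{the $2N$ numbers }k_j^2,\ \bar k_j^2\text{ are distinct},
\end{equation}
and the $\beta_j$ are nonzero bright vectors with $\beta_j\cdot\beta_j=0$. The first two conditions are the one-soliton conditions of \cite{XYZ}. With $w=k^2+p^2$ we have $z=w+p^2\rho^2/w-p^2-\rho^2$, which is injective for $|w|<p\rho$. So the numbers $z_j=z(k_j)$ and $z_{j+N}=\bar z_j$ are distinct and nonreal. For $\tau\in\C^N$, the \emph{$N$-soliton} $W^\tau$ is the transform of $R_\vartheta W_*$ by
\begin{equation}\label{sol}
y_j=e^{\eta_j+\tau_j}R_\vartheta\be(k_j)+\beta_j,\qquad y_{j+N}=\bar y_j .
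\end{equation}
It is real, because conjugation only permutes the columns.

Call $Y$ \emph{pure} if each column $y_j$ is either bright or a multiple of some $\be(\kappa)$ with $z(\kappa)=z_j$.

\begin{lem}\label{lem1}
(i) If $k$ satisfies the first two conditions in \eqref{adm}, then $0<|\re\ell(k)|<|\re\ell(\hat k)|$.

(ii) If $Y$ is pure and $\omega$ is invertible, then $H(\cD(W_*,Y))=0$, and $\cD(W_*,Y)$ does not depend on the bright columns. No reality condition is needed.
\end{lem}

\begin{prop}\label{prop1}
(i) For admissible data, $\operatorname{Pf}\omega\ne0$ for all columns $s_j\be(k_j)+s_j'\beta_j$ with $(s_j,s'_j)\ne(0,0)$, completed by their conjugates. In particular every $W^\tau$ is smooth, and it satisfies $B>|P|$.

(ii) Under (S) and \eqref{adm}, each $N$-soliton of \cite[Theorems 1 and 2]{XYZ} with nonzero amplitude vectors is one of the $W^\tau$.
\end{prop}

Both statements are proved in the Appendix.

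\section{Energy and stability of the plane wave}

Define the nonnegative densities
\begin{align*}
\cE_1&=|v-pJu|^2+p^2|u^\perp|^2+\tfrac14(|u|^2-\rho^2)^2,\\
\cE_2&=\frac{|Bu+pJP|^2+p^2|P^\perp|^2+(p\sqrt F-mB)^2}{B}+\frac{(\sqrt F-qm)^2}{\sqrt F+qm}
\end{align*}
for $B>|P|$, and the energy $E(W)=\int(\cE_1+\cE_2)\,dX$. Since $\cE_2$ grows only linearly in $S$, the matching distance is
\begin{equation}\label{dist}
\begin{gathered}
d(W,W')^2=\inf_\theta\int\big[\theta_X^2+\cN(W-R_{\theta}W')\big]dX,\\
\cN(W)=|u|^2+|v|^2+\min(|S|,|S|^2).
\end{gathered}
\end{equation}
The infimum is over real functions $\theta(X)$. It allows the slow drift of the background phase that occurs at finite energy. We define $\cN(H)$ in the same way, with the last two entries of $H$ in the role of $S$.

The distance controls $u$ uniformly. Suppose that $u'$ is bounded and the integral in \eqref{dist} is at most $\delta^2\le1$. Since $u_X=(P-v)/2$ and $J$ is skew, the derivative of $|R_{-\theta}u-u'|$ is bounded by $C(|\theta_X|+|W-R_\theta W'|)$. The integral of this bound over any unit interval is $O(\delta)$. Hence
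\begin{equation}\label{sup}
\sup_X|u-R_\theta u'|\le C\delta .
\end{equation}

\begin{prop}\label{prop2}
Assume (S). Smooth data with $B>|P|$ generate a unique global smooth solution. It satisfies $B>|P|$ and $E(W(T))\le E(W(0))$. If $E(W)$ is small, then $d(W,R_\vartheta W_*)^2\le CE(W)$. If $u$ is bounded, then $E(W)\le C\int\cN(H(W))\,dX$, with $C$ depending on the bound.
\end{prop}

\begin{proof}
The system is semilinear hyperbolic, so a smooth solution continues as long as it is locally bounded. The inequality $B>|P|$ persists because $F_x=0$. Integrate $(\frac12|u|^2)_t+B_x=0$ over a backward characteristic triangle. This bounds $\int|u|^2dx$ and $\int B\,dt$ on its two sides in terms of the data. Then $|u_t|\le B$ and $|S_x|\le|u||S|$ bound $u$ and $S$ at the apex, so the solution is global.

Expanding the squares gives
\[
\cE_2=B(|u|^2-\rho^2+2p^2)+2p\,u\cdot JP+(\text{a function of }F).
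\]
Using $v_t=-Bu$ we find
\[
\partial_t\cE_1=-2Bu\cdot v-2p\,v\cdot JP+(|u|^2-\rho^2+2p^2)\,u\cdot P=-\partial_x\cE_2 .
\]
Both densities are nonnegative, so integration over characteristic trapezoids gives $E(W(T))\le E(W(0))$.

Let $\cN_\cO(W)=\min_\theta\cN(W-R_\theta W_*)$. The density $\cE=\cE_1+\cE_2$ extends continuously to $B\ge|P|$ and vanishes only on $\cO$. Near $\cO$ it is comparable to $|H|^2$ and to $\cN_\cO$. Indeed, the two terms containing $F$ control $B-b$, and the other terms then control the remaining entries of $H$. Distinguishing the cases $p\sqrt F\le mB/2$ and $p\sqrt F>mB/2$ shows that $\cE\ge C^{-1}\cN(W)-C$. For bounded $u$ we also have $\cE\le C(1+|v|^2+B)$. Thus $\cN_\cO\le C\cE$ everywhere, and $\cE\le C\cN(H)$ for bounded $u$.

It remains to construct the phase. Let $g(X)$ be the Euclidean distance from $W(X)$ to $\cO$, and let $g_1(X)=\int_X^{X+1}g$. As $\int\min(g,g^2)\le CE$, the function $g_1$ is $O(\sqrt E)$ in $L^2\cap L^\infty$. We have $|(R_{-\vartheta}u)_X|\le Cg$, so $u$ stays within $O(\sqrt E)$ of the circle $\{R_\theta u_*\}$. The polar angle $\theta_0$ of $R_{-\vartheta}u$, measured from $u_*$, therefore satisfies
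\[
|\theta_{0,X}|\le Cg,\qquad\cN(W-R_{\vartheta+\theta_0}W_*)\le C\cN_\cO(W).
\]
Its average $\theta$ over $[X,X+1]$ has $|\theta-\theta_0|+|\theta_X|\le Cg_1$. Use this $\theta$ in \eqref{dist}.
\end{proof}

\section{Stability of the bright-dark $N$-soliton solution}

Rescaling the $\beta_j$, we may assume that the unperturbed solution has $\tau=0$.

\begin{thm}\label{thm2}
Assume (S), and let $(k_j,\beta_j)_{j\le N}$ be admissible. There are $\delta_0,C>0$ with the following property. Let $W$ be the solution with smooth data satisfying $B>|P|$ and $d(W(0),W^0(0))<\delta\le\delta_0$. Then for every $T\in\R$ there is $\tau(T)\in\C^N$ such that
\[
d\big(W(T),W^{\tau(T)}(T)\big)\le C\delta,\qquad|\tau(T)|\le C\delta(1+|T|).
\]
Moreover, on the whole plane $W$ is a Pfaffian transform \eqref{dt}, with $2N$ columns, of a solution of energy at most $C\delta^2$.
\end{thm}

Every smooth perturbation of $(u,P,B)$ that is small in $H^1$ is allowed, because $W^0$ is bounded and has $F=q^2m^2>0$. No decay rate or symmetry is required. The soliton velocities $(|k_j|^2-b)/(|k_j|^2+b)$ may coincide, and the solitons need not be separated.

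We say that a solution $y$ of the $X$-equation at $z(k)$ has \emph{type} $(k,\beta)$ if $y\to\beta$ at the end where $X\re\ell(k)\to-\infty$, and $X^{-1}\ln|y|\to\re\ell(k)$ at the other end. The next two lemmas, proved in the Appendix, remove and restore the solitons. In both, $\hat Y$ has the columns $\hat y_1,\dots,\hat y_N$ and their conjugates.

\begin{lem}\label{lem2}
Let $W(0)$ be as in Theorem \ref{thm2}. Then $W(0)=\cD(\hat W,\hat Y)$ for smooth data $\hat W$ with $\hat B>|\hat P|$ and $E(\hat W)\le C\delta^2$. Here $\hat y_j$ is a null solution of the $X$-equation of $\hat W$, of type $(k_j',\beta_j')=(k_j,\beta_j)+O(\delta)$. Its first component at $X=0$ is $1+O(\delta)$.
\end{lem}

\begin{lem}\label{lem3}
Let $\hat W$ be data at time $T$ with $d(\hat W,R_\vartheta W_*)=O(\delta)$. Let $\hat y_j$ be any solutions of its $X$-equation of type $(k_j',\beta_j')=(k_j,\beta_j)+O(\delta)$. For small $\delta$, the Pfaffian of $\hat Y$ has no zero, and $d(\cD(\hat W,\hat Y),W^\tau(T))\le C\delta$ for some $\tau$. The constant is independent of $T$ and of the choice of the $\hat y_j$.
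\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2}]
Extend $\hat W$ from Lemma \ref{lem2} to a global solution, and the $\hat y_j$ to global null solutions of \eqref{lax}. Proposition \ref{prop2} gives $d(\hat W(T),R_\vartheta W_*)\le C\delta$ for all $T$.

We check that the types do not change in time. Let $g(X,T)$ be the distance from $\hat W(X,T)$ to $\cO$. The function $\min(g,g^2)$ is integrable over $\R\times[0,T]$, so there are $X_n\to\pm\infty$ with $\int_0^Tg(X_n,T')\,dT'\to0$. The matrix of the equation $y_T=\frac12(y_x+y_t)$ is $O(1+g)$, and it is $O(g)$ on bright vectors. By Gronwall's inequality, $|\hat y_j(X_n,T)|$ is comparable to $|\hat y_j(X_n,0)|$, and $\hat y_j(X_n,T)\to\beta_j'$ at the bounded end. By Lemma \ref{lem4} in the Appendix, the behaviour along these sequences determines the type.

Lemma \ref{lem3} therefore applies at every time. So $\cD(\hat W,\hat Y)$ is a global smooth solution with data $W(0)$, and by uniqueness it equals $W$. This proves everything except the bound on $\tau$, which is derived in the Appendix after the proof of Lemma \ref{lem3}.
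\end{proof}

\section{Instability of the bright-dark $N$-soliton solution}

To detect instability we use the phase-independent quantity
\[
\cI(u)=(|u|^2-\rho^2)^2+|u_1|^2 .
\]
Under (S), Theorem \ref{thm2} and \eqref{sup} give $\sup_X|\cI(u)-\cI(u^{\tau(T)})|\le C\delta$ at all times. Under (U) this fails.

\begin{thm}\label{thm3}
Assume (U). Let $u^\tau$ be the $N$-soliton family of \cite{XYZ}, with fixed wave numbers and amplitude vectors and with phases $\eta_j+\tau_j$. Suppose that the data for $\tau=0$ are smooth and, near $X=+\infty$, differ by an $H^1$ function from \eqref{pw} with shifted phases. Then there are $\iota>0$ and smooth compactly supported perturbations of these data, arbitrarily small in $H^1$, with the following property. Either the solution blows up in finite time, or at some time
\[
\sup_X|\cI(u)-\cI(u^\tau)|\ge\iota\qquad\text{for every nonsingular member }u^\tau .
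\]
\end{thm}

The proof is in the Appendix. All five examples plotted in \cite{XYZ} have backgrounds satisfying (U). Three have $b<0$. The other two have $b>0$ and $2|\sigma|r^2>20$, while $p=1$.

\section{Conclusions}

Condition (S) separates the stable bright-dark $N$-solitons of the $M$-component AB system from the unstable ones. When it holds, the Pfaffian of \cite{XYZ}, taken over backgrounds of small energy, represents all smooth solutions near an $N$-soliton. Collisions and bound states then persist for all time, with an error proportional to the initial perturbation. We have not decided the borderline cases $b=0$ and $\rho=p$, nor treated the confluent solutions in which two of the numbers $k_j^2,\bar k_j^2$ coincide.

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem1}}

(i) Let $\zeta^2=z(k)$ with $\re\zeta>0$. We have $k^2+\hat k^2=z-m^2$ and, for a suitable sign of $\hat k$, $k\hat k=ip\zeta$. Hence
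\[
(\hat k\pm k)^2=(\zeta\pm ip)^2+\rho^2,\qquad
p^2\Big(\frac1{\hat k}\pm\frac1k\Big)^2=\Big(\frac m\zeta\mp\frac{ip}m\Big)^2+\frac{\rho^2}{m^2}.
\]
None of these numbers lies in $(-\infty,0]$. So $|\re\hat k|-|\re k|$ and $|\re\hat k^{-1}|-|\re k^{-1}|$ do not vanish while $w=k^2+p^2$ ranges over either half of the disc $|w|<p\rho$, $\im w\ne0$. Let $w\to0$ along the imaginary axis. Then $\re k^{\pm1}=O(|w|)$ and $|\re\hat k^{\pm1}|\asymp|w|^{\mp1/2}$, so both differences are positive. Finally, $2|\re\ell(\kappa)|=|\re\kappa|+b|\re\kappa^{-1}|$.

(ii) The matrix $\omega$ is block diagonal, and $\phi$, $\chi$ and $B\chi+P\cdot\psi$ vanish on the bright columns. So these columns drop out of $\cD$. The other block is invertible, hence of even size. Apply Theorem \ref{thm1} to the corresponding solutions $e^\eta R_\vartheta\be(\kappa)$. Their Pfaffian is a single exponential, so $\tilde B=b$. Also $R_{-\vartheta}\tilde u$ is constant with no bright part, so $\tilde v=pJ\tilde u$ and $\tilde P=qJ\tilde u$. Then $\tilde F=F$ gives $\tilde u\cdot\tilde u=\rho^2$. \qed

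\subsection*{Proof of Proposition \ref{prop1}}

(i) Put $h(y)=|\psi|^2-|\chi|^2-|z||\phi|^2$.

\emph{Claim.} Let $W$ be a real solution with $B>|P|$, and let $y$ be a null solution at a nonreal $z$. If $h(y)>0$ for large $|X|$, then the Pfaffian of $(y,\bar y)$ has no zero on the $X$-axis.

Let $\zeta^2=z$, $\re\zeta>0$ and $a=\zeta\phi$. From \eqref{lax},
\[
h_X=2\re(\bar a\,l),\qquad l=\re\zeta\;\chi+\re\zeta^{-1}(B\chi+P\cdot\psi)=B'\chi+P'\cdot\psi,
\]
where $B'>|P'|$. At a critical point of $h$, apply a real Lorentz transformation to $(\chi,\psi)$ so that $P'=0$. Then $\re(\bar a\chi)=0$, and nullity gives
\[
|\psi|^2\ge|\psi\cdot\psi|=|\chi^2-a^2|=|\chi|^2+|a|^2 .
\]
So $h$ has no negative minimum, and $h\ge0$ everywhere. Suppose $h=a=0$ at a point. Up to a constant phase, $(\chi,\psi)$ is then real with $|\psi|=|\chi|\neq0$. Hence $l$ is real and nonzero, $\re a_X=-l/2$, and $h_{XX}=-l^2<0$. This is impossible at a minimum. Therefore
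\[
\tfrac12(\bar z-z)\,\omega_{12}=h+(|z|+\re z)|\phi|^2>0,
\]
which proves the claim.

Clearly $h>0$ on nonzero bright vectors. With $w'=p^2\rho^2/\bar w$ we also have
\[
h(\be(k))=\frac{|k|^2}{|w|}\big(|w'|+|w'-\rho^2|-|w|-|w-\rho^2|\big)>0 .
\]
This is the triangle inequality, since $w'$ lies beyond $w$ on the same nonreal ray.

Now use induction on $N$ for the solutions $s_je^{\eta_j}R_\vartheta\be(k_j)+s_j'\beta_j$. The first $N-1$ conjugate pairs define a smooth solution and a matrix $D$. As $X\to\pm\infty$ their normalized columns become pure, up to the rotation $R_\vartheta$. By Lemma \ref{lem1}(ii), $B\to b$. Since $F>0$, this solution has $B>|P|$.

For pure columns, $D(z_N)$ is invertible and preserves the bright vectors. It sends $\be(k_N)$ to a multiple of a rotation of $\be(k_N)$, because the exponent $\ell(k_N)$ is simple. So $\tilde y=D(z_N)y_N$ has $h>0$ at both ends, and the claim applies to it.

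Split $G$ into blocks, with the last conjugate pair in the second block, and let $\Xi=\binom{-G_{11}^{-1}G_{12}}{I}$. The columns of $Y\Xi$ are $\tilde y$ and its conjugate. Multiplying \eqref{gram} by $\Xi^T$ and $\Xi$ shows that their matrix $G$ is the Schur complement $G_{22}-G_{21}G_{11}^{-1}G_{12}$. It is invertible by the claim, so $\det G\ne0$.

(ii) Put $k_{j+N}=\bar k_j$. In our normalization the tau function of \cite{XYZ} is, up to sign, the Pfaffian of $\left(\begin{smallmatrix}\mathcal A&I\\-I&\mathcal B\end{smallmatrix}\right)$, with the skew matrices
\[
\mathcal A_{jl}=\frac{k_l-k_j}{k_l+k_j}e^{\eta_j+\eta_l},\qquad\mathcal B_{jl}=\frac{a_j\cdot a_l}{2(z_l-z_j)} .
\]
For $j\le N$, the bright vector $a_j$ equals $\frac12\alpha_j^{(n)}(1,-i)$ in the plane of the $n$th bright component, and $a_{j+N}=\bar a_j$.

The diagonal $N\times N$ blocks of $\mathcal B$ vanish. The upper right block is a multiple of the Hermitian matrix $(i\,a_j\cdot\bar a_l/(z_j-\bar z_l))$. By the Schur product theorem, this matrix is positive definite on the indices with $\im z_j>0$ and negative definite on the others. So $\mathcal B$ is invertible.

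Let $\mathbf a$ have the columns $a_j$, and let $\beta_j$ be the columns of $-\frac12\mathbf a\mathcal B^{-1}$. From $\mathcal BZ-Z\mathcal B=\frac12\mathbf a^T\mathbf a$ we get
\[
(z_l-z_j)(\mathcal B^{-1})_{jl}=2\beta_j\cdot\beta_l .
\]
Thus $\beta_j\cdot\beta_j=0$, and $\beta_j\ne0$ because $\mathcal B^{-1}$ has no zero row. For the columns \eqref{sol} it also follows that $\omega=\mathcal A+\mathcal B^{-1}$.

Take Schur complements in the bordered Pfaffians of \cite{XYZ}, reading the dark border with the factor $e^{\eta_j}$ as in its Theorem 1. The bright quotients are the complex coordinates of $\bphi\omega^{-1}\mathcal B^{-1}\mathbf a^T$. The $n$th dark quotient is the background times $1+2\bphi\omega^{-1}\big(k_j\phi_j/(k_j+ip_n)\big)_j$. These are the components of \eqref{dt}. \qed

\subsection*{The $X$-equation near the plane wave}

Fix $\gamma>0$ such that $2\gamma$ is smaller than all the numbers $|\re\ell(k_j)|$ and $|\re\ell(\hat k_j)|-|\re\ell(k_j)|$. For $r\ge0$, let $\|r\|$ be the norm in $L^1+L^2$, and put $r^\natural=e^{-\gamma|\cdot|}*r$. Then $r^\natural\to0$ at infinity, and
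\[
\|r^\natural\|_{L^2\cap L^\infty}\le C\|r\|,\qquad\int rr^\natural\le C\|r\|^2,\qquad\Big|\int_{X'}^Xr\Big|\le\|r\|\big(1+|X-X'|^{1/2}\big).
\]
Also, $\int\min(r,r^2)\le\delta^2\le1$ implies $\|r\|\le2\delta$.

In the frame $R_{\vartheta+\theta}$ the $X$-equation reads
\begin{equation}\label{pert}
y_X=(L_*+K)y,\qquad L_*=L(W_*,z)-\vartheta_XJ .
\end{equation}
Here $|K|\le C(|\theta_X|+|W-R_{\vartheta+\theta}W_*|)$, and the bright-bright block of $K$ is zero.

\begin{lem}\label{lem4}
Let $z=z(k)$ with $k$ near $k_j$. Let $K$ have zero bright-bright block, and let $|K|\le r$ with $\|r\|$ small. There is a matrix $Q(X)=I+O(r^\natural)$ such that the substitution
\[
y=Q\Big(\sum_{\kappa=\pm k,\pm\hat k}s_\kappa(X)\be(\kappa)+\beta(X)\Big),\qquad\beta\text{ bright},
\]
decouples \eqref{pert} into $s_{\kappa,X}=(\ell(\kappa)+O(r))s_\kappa$ and $\beta_X=O(rr^\natural)\beta$. In particular, a nonzero $s_\kappa$ has exponential rate $\re\ell(\kappa)$. The vector $\beta$ has limits at both ends and relative variation $O(\|r\|^2)$. Holomorphic dependence on parameters is preserved.
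\end{lem}

\begin{proof}
The matrix $L_*$ has five eigenspaces, with eigenvalues $\pm\ell(k)$, $\pm\ell(\hat k)$ and $0$. Their real parts differ by more than $2\gamma$. Take one of them as the first block and the sum of the others as the second. The graph of $\Gamma(X)$ over the first block is invariant if
\[
\Gamma_X=L_{*,22}\Gamma-\Gamma L_{*,11}+K_{21}+K_{22}\Gamma-\Gamma K_{11}-\Gamma K_{12}\Gamma .
\]
The constant linear part has a Green's function bounded by $Ce^{-\gamma|X|}$. For small $\|r\|$, the resulting integral equation is a contraction on the unit ball of $L^\infty$. Its solution satisfies $|\Gamma|\le Cr^\natural$, and it is holomorphic in parameters as a uniform limit of iterates. The five graphs define $Q$. On each graph the equation has the matrix $L_{*,11}+K_{11}+K_{12}\Gamma$, and the first two terms vanish for the bright space.
\end{proof}

\subsection*{Proof of Lemma \ref{lem2}}

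All functions are taken at $T=0$. Choose $\theta$ for which the integral in \eqref{dist} is less than $\delta^2$. For complex $\lambda$ with $|\lambda|\le\lambda_0$, put
\begin{equation}\label{fam}
W_\lambda=W^0+\frac\lambda\delta(R_{-\theta}W-W^0),\qquad y_X=\Big(L(W_\lambda,z)-\frac\lambda\delta\theta_XJ\Big)y .
\end{equation}
This equation preserves $\langle\,,\rangle_z$. At $\lambda=\delta$ it is the $X$-equation of $W$ in the frame $R_\theta$. The function $r=(|\theta_X|+|R_{-\theta}W-W^0|)/\delta$ has $\|r\|\le C$, and $u_\lambda$ is bounded by \eqref{sup}. All constants below, including $\lambda_0$, depend only on $W^0$.

By Proposition \ref{prop1}(i) and compactness, $G^{\pm1}$ are bounded when the columns \eqref{sol} are normalized. Three facts follow. The matrix $D(z)$ is bounded in $X$ for $z$ away from its poles. We have $|y_j^\sharp|\asymp|y_j|^{-1}$. By Lemma \ref{lem1}(ii), $W^0$ is within $Ce^{-2\gamma|X|}$ of a rotated plane wave at each end. So for $X_0$ large and $\lambda_0$ small, Lemma \ref{lem4} applies to \eqref{fam} on $X\ge X_0$ and on $X\le-X_0$, with $Q=I+O(e^{-\gamma|X|}+r^\natural)$.

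\emph{Step 1: the perturbed parameters.} Fix $j\le2N$. Suppose $\re\ell(k_j)>0$; otherwise exchange the two ends. Choose the sign of $\hat k_j$ so that $\re\ell(\hat k_j)>0$. For $z$ near $z_j$, let $V_\pm$ be the two-dimensional spaces of solutions that decay at $\pm\infty$, with the holomorphic bases from Lemma \ref{lem4}. The solutions bounded at $-\infty$ have codimension two and are orthogonal to $V_-$, so they form $V_-^\perp$. Let $\Delta(z,\lambda)$ be the determinant of the $2\times2$ pairing between $V_-$ and $V_+$. It vanishes exactly when $V_+\cap V_-^\perp\ne0$. The solution $y_j^\sharp$ shows that $\Delta(z_j,0)=0$.

This zero is simple in $z$. Let $y_\kappa=e^{\ell(\kappa)X}R_\vartheta\be(\kappa)$ for the four roots $\kappa$ belonging to $z$. At $z_j$, the pairing $\langle y_j,y_\kappa\rangle$ vanishes unless $\kappa=-k$. Hence
\[
Dy_k,\quad Dy_{\hat k},\quad(z-z_j)Dy_{-k},\quad Dy_{-\hat k}
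\]
are holomorphic at $z_j$. The first two lie in $V_-$ and the last two in $V_+$; at $z_j$ this follows from Cauchy's formula. Their pairing has determinant $(z-z_j)\langle y_k,y_{-k}\rangle\langle y_{\hat k},y_{-\hat k}\rangle$, and the last two factors are nonzero because the form is nondegenerate. This determinant is a holomorphic multiple of $\Delta(z,0)$, so the zero is simple.

The pairing matrix is holomorphic and uniformly bounded on a fixed polydisc. After decreasing $\lambda_0$, Rouch\'e's theorem gives a unique nearby zero $z_j(\lambda)=z(k_j(\lambda))$, holomorphic in $\lambda$. A nonzero column of the adjugate matrix gives a holomorphic solution $y_j^\sharp(X,\lambda)\in V_+\cap V_-^\perp$, equal to $y_j^\sharp$ at $\lambda=0$. It is null because it decays at $+\infty$. For real $\lambda$, uniqueness shows that the indices $j$ and $j+N$ give conjugate zeros and conjugate lines.

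\emph{Step 2: normalization.} For $X\ge X_0$, the solution $y_j^\sharp$ contains only the modes $-k$ and $-\hat k$. Its decay rate at $\lambda=0$ shows that $s_{-k}\neq0$, and this persists for small $\lambda_0$. Put $y_j^\flat=y_j^\sharp/s_{-k}$ for $X\ge X_0$, and $y_j^\flat=y_j^\sharp$ elsewhere.

The matrix $Y^\flat$ is uniformly bounded and holomorphic in $\lambda$. So $Y^\flat(X,\lambda)=Y^\flat(X,0)+O(\lambda)$ uniformly in $X$. Its matrix $G^\flat$ has a bounded inverse at $\lambda=0$, and hence for $|\lambda|\le\lambda_0$ with $\lambda_0$ small. By Lemma \ref{lem4}, for $|X|\ge X_0$ the matrix $Y^\flat$ is within $C(e^{-\gamma|X|}+r^\natural)$ of a pure matrix, in the frame of the limiting plane wave.

\emph{Step 3: the energy.} Let $H_\lambda=H(\cD(W_\lambda,Y^\flat))$. Compare with the pure matrix and use Lemma \ref{lem1}(ii). This gives
\[
|H_\lambda(X)|\le C\big(e^{-\gamma|X|}+r^\natural+r\big).
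\]
Where $e^{-\gamma|X|}+r^\natural$ is not small, the bound follows directly from the boundedness of $Y^\flat$ and $(G^\flat)^{-1}$. The first three entries of $H_\lambda$ do not involve $S$. For them the last term $r$ may be replaced by its $(u,v)$ part, which is bounded in $L^2$.

By Theorem \ref{thm1}, $H_0=0$. The Schwarz lemma therefore improves these bounds by the factor $\delta/\lambda_0$ at $\lambda=\delta$. Hence $\int\cN(H_\delta)\,dX\le C\delta^2$.

Put $\hat W=\cD(W,R_\theta Y^\sharp)$ and $\hat Y=R_\theta Y^\sharp(G^\sharp)^{-1}$ at $\lambda=\delta$, and $k_j'=k_j(\delta)$. Apply Theorem \ref{thm1} near $T=0$ to the solution with data $W$. It shows that $\hat W$ are smooth real Cauchy data, that the $\hat y_j$ are null solutions, and that $W=\cD(\hat W,\hat Y)$. We have $\hat F=F>0$, and $\hat B$ is close to $b$ somewhere, so $\hat B>|\hat P|$. Proposition \ref{prop2} gives $E(\hat W)\le C\delta^2$.

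By Step 2, $\hat y_j=R_\theta y_j+O(\delta)$ for $X<X_0$, and $|\hat y_j|\asymp|s_{-k}|^{-1}$ for $X\ge X_0$. Lemma \ref{lem4}, applied to $\hat W$, now shows that $\hat y_j$ has the stated type. \qed

\subsection*{Proof of Lemma \ref{lem3} and of the bound on $\tau$}

Choose $\theta$ nearly optimal for $d(\hat W,R_\vartheta W_*)$, and apply Lemma \ref{lem4} with $\|r\|\le C\delta$. The type excludes the modes $-k$ and $\pm\hat k$, so
\begin{equation}\label{form}
\hat y_j=R_{\vartheta+\theta}Q_j\big(s_j(X)\be(k_j')+\hat\beta_j(X)\big),\qquad s_j\ne0,\quad\hat\beta_j(X)=\beta_j+O(\delta).
\end{equation}
Pick $X_j$ with $|s_j(X_j)|=1$. Define $\tau_j$ so that $s_j^0=e^{\eta_j+\tau_j}$ equals $s_j$ at $X_j$. Then
\begin{equation}\label{log}
|\ln(s_j/s_j^0)|\le C\delta(1+|X-X_j|).
\end{equation}

Let $\cW(k,\beta,s)$ be $\cD(W_*,Y)$ for the columns $s_j\be(k_j)+\beta_j$ and their conjugates. By Proposition \ref{prop1}(i) and compactness, the normalized Pfaffian is bounded away from zero for $s\in(\C\cup\infty)^N$ and $(k,\beta)$ near the given data. So $\cW$ is smooth there, and the Pfaffian of $\hat Y$ has no zero. Since $Q_j=I+O(r^\natural)$, the affine structure of $\cD$ gives
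\begin{equation}\label{first}
\int\cN\Big(\cD(\hat W,\hat Y)-R_{\vartheta+\theta}\cW(k',\hat\beta,s)\Big)dX\le C\delta^2 .
\end{equation}

Put $\mu_j=\min(|s_j|,|s_j|^{-1})$. The derivatives of a smooth function on $(\C\cup\infty)^N$ with respect to $\ln s_j$ are $O(\mu_j)$. By \eqref{log}, replacing $s$ by $s^0$ in $\cW$ therefore costs at most $C\delta\varrho$, where
\[
\varrho(X)=\sum_j(1+|X-X_j|)\,e^{-\gamma|X-X_j|}.
\]
The $L^2$ norm of $\varrho$ is bounded independently of the $X_j$.

It remains to restore $(k,\beta)$. At a corner $c\in\{0,\infty\}^N$, Lemma \ref{lem1}(ii) gives $\cW=R_{\theta_c(k)}W_*$ with a smooth angle $\theta_c(k)$. Interpolate these angles by
\[
\Psi(k,s)=\sum_c\theta_c(k)\prod_{j:\,c_j=\infty}|s_j|^2\Big/\prod_j(1+|s_j|^2).
\]
Then $R_{-\Psi}\cW$ equals $W_*$ at every corner, for all $(k,\beta)$. So its derivatives in $(k,\beta)$ are $O(\sum\mu_j)$. With $\theta_1=\Psi(k',s^0)-\Psi(k,s^0)$ we obtain
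\[
\cW(k',\hat\beta,s^0)=R_{\theta_1}\cW(k,\beta,s^0)+O(\delta\varrho),\qquad\theta_{1,X}=O(\delta\varrho).
\]
Now $W^\tau=R_\vartheta\cW(k,\beta,s^0)$. Together with \eqref{first}, the phase $\theta+\theta_1$ in \eqref{dist} proves Lemma \ref{lem3}.

We turn to $\tau(T)$ in Theorem \ref{thm2}. Let $\phi_j$ be the first component of $\hat y_j$. By \eqref{form}, $\phi_j=s_j+O(\delta(1+|s_j|))$. Wherever $|\phi_j|\asymp1$, the point $X$ is thus at bounded distance from $X_j$, and
\begin{equation}\label{phi}
\phi_j=e^{\eta_j+\tau_j(T)}(1+O(\delta)).
\end{equation}
By \eqref{sup}, $|\hat W-R_{\vartheta+\theta}W_*|\le C(g+\delta)$. So \eqref{lax} and \eqref{form} give
\[
|\partial_T\phi_j-\varpi(k_j)\phi_j|\le C(g+\delta)(1+|\phi_j|).
\]
The energy bound provides a point $X\in[X_j(T),X_j(T)+1]$ with $\int_{T-1}^{T+1}g(X,T')\,dT'\le C\delta$. Gronwall's inequality at this point and \eqref{phi} give $\tau_j(T')-\tau_j(T)=O(\delta)$ modulo $2\pi i$ for $|T'-T|\le1$. Also $\tau_j(0)=O(\delta)$ by Lemma \ref{lem2}. Summing over unit steps gives $|\tau(T)|\le C\delta(1+|T|)$. \qed

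\subsection*{Proof of Theorem \ref{thm3}}

\emph{Step 1: the plane wave has a growing Fourier mode.} If $b<0$, the linearized bright equation $u_{1,TT}-u_{1,XX}=-bu_1$ has one. Let $b>0$ and $q_k=b/p_k$. Linearize \eqref{sys} in the frame rotating with \eqref{pw}. A variation $\dot B=e^{i(\xi_1x+\xi_2t)}$ of $B$ changes $|u_k|^2$ by $-2\rho_k^2\xi_1\xi_2\dot B/d_k$, where
\[
d_k=(q_k\xi_1+p_k\xi_2)^2-\xi_1^2\xi_2^2=-\prod_\pm\big[(\xi_1\pm p_k)(\xi_2\pm q_k)-b\big].
\]
The last equation of \eqref{sys} then gives the dispersion relation
\begin{equation}\label{disp}
\epsilon=\sum_k\frac{\rho_k^2\xi_2^2}{d_k}=\sum_k\frac{\rho_k^2p_k^2}{(\nu+p_k^2)^2-p_k^2\xi_1^2},\qquad\nu=\frac{b\xi_1}{\xi_2}.
\end{equation}
Merge the terms with equal $|p_k|$, leaving $n$ terms with distinct $p_k>0$. Clearing the $d_k$ gives a real polynomial $\mathcal P(\xi_1,\xi_2)$ of degree $2n$ in each variable, in which $(\xi_1\xi_2)^{2n}$ has coefficient $\pm1$. If $\im\xi_1$ and $\im\xi_2$ are nonzero and have the same sign, then $d_k\ne0$, so a zero of $\mathcal P$ gives a mode.

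In each case of (U) with $b>0$, there is a zero with one variable real and the other nonreal.

(a) Let $\epsilon=-1$. At $\xi_1=0$ all $2n$ roots $\nu$ of \eqref{disp} are nonreal. This persists for small real $\xi_1\neq0$.

(b) Let $\epsilon=1$, $n=1$ and $\rho>p$. As $\xi_2\to+\infty$, the roots satisfy $\xi_1^2\to p^2-\rho^2<0$.

(c) Let $\epsilon=1$ and $n\ge2$. For $0<\xi_1<\xi_*=\min_{k\ne l}|p_k-p_l|$, the intervals $|\nu+p_k^2|\le p_k\xi_1$ are disjoint, and their endpoints are the poles in \eqref{disp}. For small $\xi_1$ all $2n$ roots $\nu$ lie outside them. If the roots were real for all $\xi_1\in(0,\xi_*)$, they would remain outside. The sum in \eqref{disp} is monotone on the two unbounded gaps and strictly convex on the $n-1$ bounded ones. Each bounded gap would then contain two roots. But as $\xi_1\to\xi_*$ one gap closes, and the minimum of the sum on it tends to $+\infty$. This is a contradiction.

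By conjugation and Hurwitz's theorem, $\mathcal P$ has a zero with both imaginary parts positive. Say $\im\xi_2\ge\im\xi_1>0$; the other order is treated symmetrically. We pass to a real wave number by an argument from G\aa rding's theory of hyperbolic polynomials. The function
\[
\alpha(\kappa)=\max\{\im\xi:\ \mathcal P(\xi,\xi+\kappa)=0\}
\]
is continuous and subharmonic. It is bounded above for $\im\kappa\ge0$, because $\min(|\xi_1|,|\xi_2|)$ is bounded on the zeros of $\mathcal P$. It is positive somewhere in this half-plane. By the Phragm\'en--Lindel\"of principle it is positive at a real $\kappa$. The conjugate of the corresponding zero gives a mode that is bounded in $X$ and grows in $T$.

\emph{Step 2: a periodic perturbation reaches a fixed size.} In the rotating frame, the deviation $U$ of $(u,P,B)$ from the plane wave satisfies
\[
U_T+\Sigma U_X=\mathcal MU+\mathcal Q(U),
\]
where $\Sigma=\operatorname{diag}(\pm1)$, $\mathcal M$ is constant and $\mathcal Q$ is quadratic. Let $\gamma_*\in(0,\infty)$ be the supremum of the growth rates of the Fourier modes. Choose a mode with rate $\gamma_0>\frac23\gamma_*$.

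We may assume that this mode changes $|u|^2$ or $u_1$. Indeed, a growing mode that does not change $|u|^2$ does not change $B$. Its components then solve $\dot u_{xt}=-b\dot u$, and the same growth occurs in $u_1$.

The linear propagator is bounded by $Ce^{3\gamma_0T/2}$, uniformly in the wave number $\kappa$. For bounded $\kappa$ this follows by compactness. For large $\kappa$, a change of basis $I+O(1/\kappa)$ makes the symbol block diagonal along the eigenspaces of $\Sigma$, with blocks $\mp i\kappa+\mathcal M_\pm+O(1/\kappa)$, and the same bound follows.

Now apply the usual bootstrap argument (cf.\ \cite{Gre}). Take $a$ times the real part of the mode as periodic initial data. Periodic $H^1$ is an algebra, so Duhamel's formula gives
\[
\|U-U_{\rm lin}\|_{H^1}\le Ca^2e^{2\gamma_0T}\qquad\text{as long as }ae^{\gamma_0T}\le a_0,
\]
for a small fixed $a_0$. Let $T_a=\gamma_0^{-1}\ln(a_0/a)$. For a suitable phase of the mode, $\cI(u(0,T_a))\ge2\iota$, where $\iota>0$ does not depend on $a$.

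\emph{Step 3: no member of the family matches.} Take $n'$ points $X_i$ far to the right and far apart. On each interval $[X_i-T_a,X_i+T_a]$, replace the soliton data either by the exact limiting plane wave or by a translate of the data of Step 2. Use cutoffs of unit length. The perturbation has $H^1$ norm at most $Ca\sqrt{n'(1+T_a)}$, plus a term that tends to zero as the points move to the right. For fixed $n'$ it can be made arbitrarily small.

If the solution exists up to time $T_a$, finite speed of propagation shows that $\cI(u(X_i,T_a))$ is $0$ or at least $2\iota$, according to the choice made at $X_i$. There are $2^{n'}$ possible choices.

For a nonsingular $u^\tau$, the sign of $\cI(u^\tau(X_i,T_a))-\iota$ is that of a polynomial in the $2N$ real variables $\re e^{\tau_j},\im e^{\tau_j}$. Its degree is at most a number $d_0$ depending only on $N$. By Warren's theorem \cite{War}, $n'\ge2N$ such polynomials realize at most $(4ed_0n'/2N)^{2N}$ patterns of nonzero signs. Fix $n'$ so large that this is less than $2^{n'}$, and make a choice whose pattern is not realized. Then for every such $\tau$ there is a point $X_i$ at which $|\cI(u)-\cI(u^\tau)|\ge\iota$ at time $T_a$. \qed

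\end{document}
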